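\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Hp}{\mathring{H}^{\frac{\alpha}{2}}(\R^d)}
\newcommand{\Hm}{\mathring{H}^{-\frac{\alpha}{2}}(\R^d)}
\newcommand{\lap}{(-\Delta)^{\frac{\alpha}{2}}}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of optimal decay for a Thomas--Fermi type\\ variational problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
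Greco showed that the minimizer of a Thomas--Fermi type energy with a Riesz interaction of order $\alpha\in(0,2)$ decays at one of five rates, two of which contain a logarithm. We prove his theorem by one elementary argument for all five rates. Averaging truncations of the Riesz kernel over their radius gives a function whose large dilations are supersolutions, and whose small dilations are subsolutions, of the Euler--Lagrange equation in the whole space. No special functions are used, and nothing needs to be known beforehand about boundedness, regularity or positivity of the minimizer. The argument also removes the restrictions on $d$ and $\alpha$ at the critical exponent $q=\frac{2d-\alpha}{d}$, and the a priori assumptions in the upper bounds for sign--changing minimizers.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $d\ge 2$, $0<\alpha<2$ and $q>\frac{2d}{d+\alpha}$. For a potential $V\in\Hp$, we are concerned with the behaviour at infinity of the unique minimizer $\rho_V$ of
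\begin{equation}\label{energy}
\mathcal{E}^{TF}_\alpha(\rho):=\frac1q\int_{\R^d}|\rho|^q\,dx-\langle\rho,V\rangle+\frac12\|\rho\|^2_{\Hm},\qquad \rho\in\mathcal H_\alpha:=L^q(\R^d)\cap\Hm.
\end{equation}
For a test function $\rho$ the last term equals $\frac12\int(I_\alpha*\rho)\rho$, where
$$I_\alpha(x)=\frac{A_\alpha}{|x|^{d-\alpha}},\qquad A_\alpha=\frac{\Gamma(\frac{d-\alpha}{2})}{2^\alpha\pi^{d/2}\Gamma(\frac\alpha2)},$$
is the Riesz kernel. In terms of $u_V:=\sign(\rho_V)|\rho_V|^{q-1}$, the Euler--Lagrange equation is
\begin{equation}\label{PDE}
\lap u+\sign(u)|u|^{p}=f\quad\text{in }\R^d,\qquad\text{where}\quad p:=\frac1{q-1},\quad f:=\lap V.
\end{equation}

When $d=2$, $\alpha=1$ and $q=\frac32$, the function $\rho_V$ describes the charge that screens an impurity in graphene. Its decay carries a logarithmic factor, predicted by Katsnelson \cite{Katsnelson} and established by Moroz and Muratov \cite{MM}. For the local equation, $\alpha=2$, such factors go back to V\'eron \cite{Veron}. The general problem \eqref{energy} was treated by Greco \cite{Greco}, and our purpose is to give a short proof of his main result, in the following form. For $r\ge2$ we set
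\begin{equation}\label{omega}
\omega(r):=\left\{\begin{array}{lll}
r^{-\frac{d-\alpha}{q-1}} & \text{if }\ \frac{2d}{d+\alpha}<q<\frac{2d-\alpha}{d}, &\quad (i)\\[5pt]
r^{-d}(\log r)^{-\frac d\alpha} & \text{if }\ q=\frac{2d-\alpha}{d}, &\quad (ii)\\[5pt]
r^{-\frac{\alpha}{2-q}} & \text{if }\ \frac{2d-\alpha}{d}<q<\frac{2d+\alpha}{d+\alpha}, &\quad (iii)\\[5pt]
r^{-d-\alpha}(\log r)^{\frac{d+\alpha}{\alpha}} & \text{if }\ q=\frac{2d+\alpha}{d+\alpha}, &\quad (iv)\\[5pt]
r^{-d-\alpha} & \text{if }\ q>\frac{2d+\alpha}{d+\alpha}. &\quad (v)
\end{array}\right.
\end{equation}

\begin{theorem}\label{main}
Let $d\ge2$, $0<\alpha<2$ and $q>\frac{2d}{d+\alpha}$. Let $V\in\Hp\cap C^{\alpha+\ve}_{loc}(\R^d)$ satisfy $V\not\equiv0$, $\lap V\ge0$ and
\begin{equation}\label{fdecay}
\limsup_{|x|\to+\infty}|x|^{d+\alpha}\big|\lap V(x)\big|<+\infty.
\end{equation}
Then $\rho_V$ is continuous, positive and integrable, and
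\begin{equation}\label{twosided}
0<\liminf_{|x|\to+\infty}\frac{\rho_V(x)}{\omega(|x|)}\le\limsup_{|x|\to+\infty}\frac{\rho_V(x)}{\omega(|x|)}<+\infty.
\end{equation}
In case $(i)$ we have moreover
\begin{equation}\label{limit}
\lim_{|x|\to+\infty}|x|^{\frac{d-\alpha}{q-1}}\rho_V(x)=\Big[A_\alpha\Big(\big\|\lap V\big\|_{L^1(\R^d)}-\|\rho_V\|_{L^1(\R^d)}\Big)\Big]^{\frac1{q-1}}>0.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.5]{Greco}. There, case $(ii)$ is obtained only if $q=\frac32$, or if $1<\alpha<2$ and $d>\alpha+1$.

The earlier proofs prescribe a barrier by an explicit formula and then estimate its fractional Laplacian. Such estimates are given in \cite{MM} for graphene, and in \cite[Appendix A]{Gallo} for the powers $(1+|x|^2)^{-\beta/2}$. Chen and Yang \cite[Section 4.2]{CY} used this method for \eqref{PDE} with $f=\delta_0$ and $1<p<\frac{d}{d-\alpha}$, and the logarithmic barrier of case $(iv)$ already appears in their paper. Chan and DelaTorre \cite{CD} found the asymptotics of $\lap\big(|x|^{\alpha-d}(\log|x|)^\nu\big)$, which offers another route to an unrestricted case $(ii)$. The proof in \cite{Greco} considers seven cases for $q$. It relies on the radial formula of Ferrari and Verbitsky \cite{FV}, on special functions, and on the decay of a capacitary potential and of the resolvent kernel. Its barriers work only outside a ball, so $u_V$ must first be bounded from above and away from zero inside the ball. This takes a regularity bootstrap and two different proofs of positivity.

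Our proof replaces all of this by two steps.
\begin{itemize}
\item We truncate $|x|^{\alpha-d}$ at radius $t$ and average over $t$. For the resulting function $W$, the sizes of $W$ and of $\lap W$ can be read off from two one--dimensional integrals of positive functions. One formula gives $\lap W\simeq-W^p$ at infinity in all five cases (Lemma \ref{profile}).
\item After a normalisation of $W$, the function $R^\alpha W\big(\frac{x-x_0}{R}\big)$ is a supersolution of \eqref{PDE} for large $R$ and a subsolution for small $R$. This holds in \emph{all} of $\R^d$, and regardless of whether $p$ is above or below $1$. The comparison therefore needs no information on $u_V$ other than $u_V\in L^{\frac{2d}{d-\alpha}}(\R^d)$.
\end{itemize}
Several ingredients are borrowed. The truncated kernel and the positivity of its fractional Laplacian (Lemma \ref{cap}) are a smooth variant of a construction of Silvestre \cite[Section 2]{Silvestre}. Dilated barriers are used in \cite[Lemma 6.12]{Greco} for $q>2$, in exterior domains. Lemma \ref{maxp} is the usual argument based on Kato's inequality (cf.\ \cite{Brezis}), and \eqref{limit} is deduced from \eqref{twosided} as in \cite{Greco,MM}. All of these are proved below. What we add is the averaged profile and its use as a global barrier.

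The upper bound does not involve the sign of $f$, so we obtain along the way the following statement. It is \cite[Theorem 1.6]{Greco} without the assumption $|\rho_V|\in\Hm\cap L^\infty(\R^d)$ and without restrictions in case $(ii)$.

\begin{theorem}\label{signchanging}
Let $d\ge2$, $0<\alpha<2$ and $q>\frac{2d}{d+\alpha}$. If $V\in\Hp\cap C^{\alpha+\ve}_{loc}(\R^d)$ satisfies \eqref{fdecay}, then $\rho_V$ is continuous and integrable, and
$$\limsup_{|x|\to+\infty}\frac{|\rho_V(x)|}{\omega(|x|)}<+\infty.$$
\end{theorem}

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{prel} lists the standard facts that we use. Section \ref{exist} contains the Euler--Lagrange equation and the comparison principle. The profile $W$ is constructed in Section \ref{decay}, where both theorems are proved.

\medskip
\noindent\textbf{Notations.}
\begin{itemize}
\item We abbreviate $L:=\lap$, $h(x):=|x|^{\alpha-d}$ and $m:=\frac{2d}{d-\alpha}$. The open ball of centre $x$ and radius $R$ is $B_R(x)$, and $B_R:=B_R(0)$.
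\item $C^{\alpha+\ve}_{loc}$ stands for $C^{0,\alpha+\ve}_{loc}$ if $\alpha<1$ and for $C^{1,\alpha+\ve-1}_{loc}$ if $\alpha\ge1$, with some small $\ve>0$.
\item For non--negative quantities, $F\lesssim G$ means $F\le CG$ with a constant $C>0$ independent of the variables $x,r,t$, and $F\simeq G$ means $F\lesssim G\lesssim F$. We also write the latter as $-F\simeq-G$.
\end{itemize}

\section{Preliminaries}\label{prel}

\subsection*{Fractional Laplacian}
We take the following three facts from \cite[Section 1.3]{BCD}, \cite[Section 2]{Silvestre} and \cite[Chapter V, \S1]{Stein}, respectively.
\begin{itemize}
\item The Hilbert spaces $\mathring H^{\pm\frac\alpha2}(\R^d)$, with squared norms $\int|\xi|^{\pm\alpha}|\hat v|^2d\xi$, are dual to each other. The Fourier multiplier $L=|\xi|^\alpha$ is an isometry of $\Hp$ onto $\Hm$, and $\Hp\subset L^m(\R^d)$.
\item If $\varphi\in C_c^\infty(\R^d)$ then $|L\varphi(x)|\lesssim(1+|x|)^{-d-\alpha}$. Thus $\langle Lv,\varphi\rangle:=\int v\,L\varphi$ extends $L$ to the space $\mathcal L^1_\alpha:=L^1\big(\R^d,(1+|x|)^{-d-\alpha}dx\big)\supset L^m(\R^d)$, and the extension commutes with mollification. On an open set where $v\in\mathcal L^1_\alpha$ is of class $C^{\alpha+\ve}_{loc}$, the distribution $Lv$ is the continuous function
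\begin{equation}\label{singular}
Lv(x)=C_{d,\alpha}\,\mathrm{p.v.}\!\int_{\R^d}\frac{v(x)-v(y)}{|x-y|^{d+\alpha}}\,dy,\qquad C_{d,\alpha}>0.
\end{equation}
\item $LI_\alpha=\delta_0$. In particular, $Lh=0$ in $\R^d\setminus\{0\}$, and $L(I_\alpha*g)=g$ for $g\in L^1(\R^d)$.
\end{itemize}
Let $J:\R\to\R$ be smooth, convex and Lipschitz, and let $v\in\mathcal L^1_\alpha$ be smooth near $x$. Inserting the tangent line inequality $J(v(x))-J(v(y))\le J'(v(x))(v(x)-v(y))$ in \eqref{singular} gives the C\'ordoba--C\'ordoba inequality (cf.\ \cite{CC})
\begin{equation}\label{convex}
L\big(J(v)\big)(x)\le J'(v(x))\,Lv(x).
\end{equation}
It is strict if the tangent line inequality is strict for $y$ in a set of positive measure.

\subsection*{Riesz potential}
\begin{lemma}\label{riesz}
Let $g\in L^1(\R^d)\cap L^\infty(\R^d)$ and $g(x)=o(|x|^{-d})$ as $|x|\to+\infty$. Then $I_\alpha*g$ is continuous and
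$$\lim_{|x|\to+\infty}|x|^{d-\alpha}(I_\alpha*g)(x)=A_\alpha\int_{\R^d}g\,dy.$$
In particular, $I_\alpha*g\in L^m(\R^d)$.
\end{lemma}
\begin{proof}
Continuity holds because $I_\alpha\in L^1(\R^d)+L^\infty(\R^d)$. In the integral $\int(|x|/|x-y|)^{d-\alpha}g(y)\,dy$, the ball $B_{|x|/2}(x)$ contributes $|x|^d\,o(|x|^{-d})=o(1)$. Outside this ball the integrand is bounded by $2^{d-\alpha}|g(y)|$, and dominated convergence applies.
\end{proof}

\section{The minimizer and a comparison principle}\label{exist}

\begin{proposition}\label{EL}
For $V\in\Hp$, the functional \eqref{energy} has exactly one minimizer $\rho_V$. The function $u_V$ belongs to $L^m(\R^d)$ and solves \eqref{PDE} in $\mathcal D'(\R^d)$.
\end{proposition}
\begin{proof}
The functional is continuous, coercive and strictly convex on the reflexive space $\mathcal H_\alpha$, which proves the first claim. Let $U\in\Hp$ be the solution of $LU=\rho_V$. Differentiating \eqref{energy} in a direction $\varphi\in C^\infty_c(\R^d)\subset\mathcal H_\alpha$ gives $\int(u_V-V+U)\varphi=0$. Hence $u_V=V-U\in L^m(\R^d)$ and $Lu_V=f-\rho_V$, which is \eqref{PDE}.
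\end{proof}

\begin{lemma}\label{maxp}
Let $z\in L^m(\R^d)$ and $Lz\in L^1_{loc}(\R^d)$. If $Lz\le0$ a.e.\ in $\{z>0\}$, then $z\le0$ a.e.\ in $\R^d$.
\end{lemma}
\begin{proof}
Fix a smooth, convex, Lipschitz function $J$ with $J=0$ on $(-\infty,0]$ and $J>0$ on $(0,\infty)$. Let $z_n$ be standard mollifications of $z$, so that $z_n\to z$ a.e.\ and in $L^m$, and $Lz_n\to Lz$ in $L^1_{loc}$. Since $J'$ is bounded and continuous, $J(z_n)\to J(z)$ in $L^m$ and $J'(z_n)Lz_n\to J'(z)Lz$ in $L^1_{loc}$. Applying \eqref{convex} to $z_n$ and passing to the limit, we get
$$L\big(J(z)\big)\le J'(z)\,Lz\le0\quad\text{in }\mathcal D'(\R^d).$$
So every mollification $\zeta$ of $J(z)\in L^m(\R^d)$ is smooth and non--negative, tends to zero at infinity, and satisfies $L\zeta\le0$. At a positive maximum of $\zeta$, \eqref{singular} would give $L\zeta>0$. Therefore $\zeta\equiv0$, and $J(z)=0$ a.e.
\end{proof}

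Since $s\mapsto\sign(s)|s|^p$ is increasing, the choice $z=v-w$ gives the following.

\begin{corollary}\label{comparison}
Let $v,w\in L^m(\R^d)$ and $Lv,Lw\in L^1_{loc}(\R^d)$. If $Lv+\sign(v)|v|^p\le Lw+\sign(w)|w|^p$ a.e.\ in $\R^d$, then $v\le w$ a.e.\ in $\R^d$.
\end{corollary}

\section{Decay estimates}\label{decay}

\subsection*{The truncated kernel}
Fix a smooth concave function $\Theta:\R\to\R$ with $\Theta(s)=s$ for $s\le1$ and $\Theta(s)=2$ for $s\ge3$, for instance a mollification of $\min\{s,2\}$. We define
$$\psi:=\Theta(h),\qquad \psi(0):=2,\qquad P:=L\psi.$$
The function $\psi$ is smooth, $0<\psi\le\min\{h,2\}$, and $\psi=h$ outside $B_1$.

\begin{lemma}\label{cap}
The function $P$ is continuous and positive, and $|x|^{d+\alpha}P(x)$ has a finite positive limit as $|x|\to+\infty$. In particular, $P(x)\simeq(1+|x|)^{-d-\alpha}$ in $\R^d$.
\end{lemma}
\begin{proof}
As $\psi$ is smooth and bounded, $P$ is continuous and given by \eqref{singular}. We have $P(0)>0$ because $\psi$ is non--constant and maximal at $0$. For $x\neq0$, \eqref{convex} with $J=-\Theta$ gives $P(x)>\Theta'(h(x))Lh(x)=0$. The inequality is strict since $\Theta$ is not affine on $(0,\infty)$, which is the range of $h$. Finally, for $|x|>1$,
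$$P(x)=L(\psi-h)(x)=C_{d,\alpha}\int_{B_1}\frac{h(y)-\psi(y)}{|x-y|^{d+\alpha}}\,dy,$$
so $|x|^{d+\alpha}P(x)\to C_{d,\alpha}\int_{B_1}(h-\psi)\in(0,\infty)$.
\end{proof}

For $t\ge1$, the truncation of $h$ at radius $t$ is
$$\psi_t(x):=t^{\alpha-d}\psi(x/t)=t^{\alpha-d}\,\Theta\big(t^{d-\alpha}h(x)\big).$$
Since $\Theta(s)/s$ is non--increasing for $s>0$, we have
\begin{equation}\label{psit}
0<\psi_t\le\min\{\psi,2t^{\alpha-d}\}\quad\text{in }\R^d,\qquad \psi_t=\psi=h\quad\text{outside }B_t.
\end{equation}
By scaling, $P_t:=L\psi_t=t^{-d}P(\cdot/t)$, so Lemma \ref{cap} gives
\begin{equation}\label{Pt}
P_t(x)\simeq\frac{t^\alpha}{(t+|x|)^{d+\alpha}}\quad\text{for all }x\in\R^d,\ t\ge1,\qquad\quad\lim_{|x|\to+\infty}\frac{P_t(x)}{P(x)}=t^\alpha.
\end{equation}

\subsection*{One profile for the five regimes}

\begin{lemma}\label{profile}
For every $q>\frac{2d}{d+\alpha}$ there is a positive function $W\in L^m(\R^d)$ such that $W$ and $LW$ are bounded and continuous, and
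\begin{equation}\label{balance}
-LW(x)\simeq\omega(|x|)\simeq W(x)^p\quad\text{as }|x|\to+\infty.
\end{equation}
\end{lemma}
\begin{proof}
We set
\begin{equation}\label{W}
W:=\ell\,\psi+\int_2^\infty(\psi-\psi_t)\,d\mu(t),\qquad d\mu(t):=t^{-a-1}(\log t)^b\,dt,
\end{equation}
with $\ell,a,b$ taken from the table below. In cases $(i)$, $(iii)$ and $(v)$, the stated range of $a$ is equivalent to the range of $q$ in \eqref{omega}. The last two columns give, up to $\simeq$ as $r\to+\infty$, the elementary integrals
$$Q(r):=\ell+\int_r^\infty d\mu(t),\qquad M(r):=\int_2^r t^\alpha\,d\mu(t).$$
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c|c|c||c|c}
 & $\ell$ & $a$ & $b$ & $Q(r)$ & $M(r)$\\ \hline
$(i)$ & $1$ & $\frac{d-\alpha}{q-1}-d\in(0,\alpha)$ & $0$ & $1$ & $r^{\alpha-a}$\\
$(ii)$ & $0$ & $0$ & $-\frac d\alpha$ & $(\log r)^{-\frac{d-\alpha}{\alpha}}$ & $r^\alpha(\log r)^{-\frac d\alpha}$\\
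$(iii)$ & $0$ & $\frac{\alpha}{2-q}-d\in(0,\alpha)$ & $0$ & $r^{-a}$ & $r^{\alpha-a}$\\
$(iv)$ & $0$ & $\alpha$ & $\frac d\alpha$ & $r^{-\alpha}(\log r)^{\frac d\alpha}$ & $(\log r)^{\frac{d+\alpha}{\alpha}}$\\
$(v)$ & $0$ & $(d+\alpha)(q-1)-d+\alpha>\alpha$ & $0$ & $r^{-a}$ & $1$
\end{tabular}
\end{center}
In every row $Z:=Q(2)$ is finite, and
$$r^{\alpha-d}Q(r)\simeq\omega(r)^{q-1},\qquad r^{-d-\alpha}M(r)\simeq\omega(r).$$
For the first relation, note that $q-1=\frac{d-\alpha}{d}$ in case $(ii)$, $d-\alpha+a=\frac{\alpha(q-1)}{2-q}$ in case $(iii)$, and $q-1=\frac{d}{d+\alpha}$ in case $(iv)$. So \eqref{balance} will follow from
\begin{equation}\label{twointegrals}
W(x)\simeq r^{\alpha-d}Q(r),\qquad -LW(x)\simeq r^{-d-\alpha}M(r)\qquad\text{as }r=|x|\to+\infty.
\end{equation}

By \eqref{psit}, the integrand $\psi(x)-\psi_t(x)$ is non--negative, and it is positive for large $t$. Thus $0<W\le Z\psi$, and $W\in L^m(\R^d)\cap L^\infty(\R^d)$. Fubini's theorem gives
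$$LW=ZP-S\quad\text{in }\mathcal D'(\R^d),\qquad S:=\int_2^\infty P_t\,d\mu(t).$$
The functions $\psi_t$ and $P_t$ are continuous and uniformly bounded, so $W$ and $LW$ are continuous and bounded.

\smallskip
\noindent\underline{Size of $W$.} Let $r=|x|\ge2$ and $\Lambda:=4^{\frac1{d-\alpha}}$. By \eqref{psit}, the difference $\psi(x)-\psi_t(x)$ lies in $[0,r^{\alpha-d}]$, vanishes for $t\le r$, and is at least $\frac12r^{\alpha-d}$ for $t\ge\Lambda r$. Hence
$$\tfrac12\,r^{\alpha-d}Q(\Lambda r)\le W(x)\le r^{\alpha-d}Q(r),$$
and $Q(\Lambda r)\simeq Q(r)$ by the table.

\smallskip
\noindent\underline{Size of $LW$.} By Fatou's lemma and \eqref{Pt},
$$\liminf_{|x|\to+\infty}\frac{S(x)}{P(x)}\ge\int_2^\infty t^\alpha\,d\mu(t)>Z.$$
Indeed, the integral is infinite in case $(i)$, and it is at least $2^\alpha Z$ in the other cases, where $\ell=0$. So there is $\theta<1$ such that $ZP\le\theta S$ for large $|x|$. Using \eqref{Pt} again, we obtain for large $r=|x|$
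$$-LW(x)\simeq S(x)\simeq r^{-d-\alpha}M(r)+\int_r^\infty t^{-d}\,d\mu(t).$$
The last term can be dropped, because
$$\int_r^\infty t^{-d}\,d\mu(t)\simeq r^{-d-a}(\log r)^b\simeq r^{-d-\alpha}\int_{r/2}^r t^\alpha\,d\mu(t)\le r^{-d-\alpha}M(r).$$
This proves \eqref{twointegrals}.
\end{proof}

\begin{remark}
Formula \eqref{twointegrals} accounts for both critical exponents. The integral defining $Q$ is on the border of convergence at $a=0$, which is case $(ii)$. The integral defining $M$ is on the border of convergence at $a=\alpha$, which is case $(iv)$.
\end{remark}

\subsection*{Proof of Theorems \ref{main} and \ref{signchanging}}
Under the assumptions of either theorem, $f=LV$ is continuous and $|f(x)|\lesssim(1+|x|)^{-d-\alpha}$ in $\R^d$. By Proposition \ref{EL}, $u_V\in L^m(\R^d)$ and $Lu_V=f-\rho_V\in L^1_{loc}(\R^d)$, so Corollary \ref{comparison} applies to $u_V$. We compare $u_V$ with the functions
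$$w_{R,x_0}(x):=R^\alpha\,W\Big(\frac{x-x_0}{R}\Big),\qquad R>0,\quad x_0\in\R^d,$$
where $W$ is as in Lemma \ref{profile}. By scaling,
\begin{equation}\label{scaling}
\big(Lw_{R,x_0}+w_{R,x_0}^p\big)(x)=\big(LW+R^{\alpha p}\,W^p\big)\Big(\frac{x-x_0}{R}\Big).
\end{equation}
Moreover, for fixed $R$ and $x_0$, \eqref{balance} and \eqref{omega} give
\begin{equation}\label{wdecay}
w_{R,x_0}(x)^p\simeq\omega(|x|)\quad\text{as }|x|\to+\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{signchanging}]
In all five cases $\omega(r)\gtrsim r^{-d-\alpha}$. Since $W$ is positive and continuous and $LW$ is bounded, \eqref{balance} implies $|LW(y)|+(1+|y|)^{-d-\alpha}\lesssim W(y)^p$ in $\R^d$. Hence there is a constant $K\ge1$ such that
$$|LW(y)|+|f(Ry)|\le K\,W(y)^p\qquad\text{for all }y\in\R^d\text{ and }R\ge1.$$
Choose $R$ with $R^{\alpha p}=K$. Then \eqref{scaling} gives $Lw_{R,0}+w_{R,0}^p\ge|f|$ in $\R^d$. Corollary \ref{comparison}, applied to $v=\pm u_V$, yields $|u_V|\le w_{R,0}$, that is,
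\begin{equation}\label{upper}
|\rho_V|\le w_{R,0}^p\quad\text{a.e.\ in }\R^d.
\end{equation}

In all five cases $\omega(|x|)$ is integrable at infinity and is $o(|x|^{-d})$. By \eqref{wdecay} and \eqref{upper}, $\rho_V$ is therefore integrable, and $g:=f-\rho_V$ satisfies the assumptions of Lemma \ref{riesz}. The function $z:=u_V-I_\alpha*g$ belongs to $L^m(\R^d)$ and $Lz=0$, so Lemma \ref{maxp}, applied to $\pm z$, gives $u_V=I_\alpha*g$. By Lemma \ref{riesz}, $u_V$ and $\rho_V$ have continuous representatives, and
\begin{equation}\label{charge}
\lim_{|x|\to+\infty}|x|^{d-\alpha}u_V(x)=A_\alpha\int_{\R^d}(f-\rho_V)\,dx.
\end{equation}
By continuity \eqref{upper} holds everywhere, and \eqref{wdecay} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Continuity, integrability and the upper bound are given by Theorem \ref{signchanging}. Since $V\not\equiv0$, the continuous function $f\ge0$ does not vanish identically, so $f\ge c$ on some ball $B_\delta(x_0)$, with $c>0$. The conclusions of Lemma \ref{profile} survive multiplication of $W$ by a positive constant, so we may assume that $LW+W^p\le c$ in $\R^d$. By \eqref{balance}, there are $c_0\in(0,1)$ and $r_0>0$ such that $LW+c_0W^p\le0$ outside $B_{r_0}$. Together, these two inequalities give
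$$LW+c_0W^p\le c\,\chi_{B_{r_0}}\quad\text{in }\R^d.$$
Choose $R>0$ so small that $R^{\alpha p}\le c_0$ and $Rr_0\le\delta$. Then, by \eqref{scaling},
$$Lw_{R,x_0}+w_{R,x_0}^p\le c\,\chi_{B_\delta(x_0)}\le f\quad\text{in }\R^d.$$
Corollary \ref{comparison} and continuity yield $u_V\ge w_{R,x_0}$ everywhere. Thus $\rho_V\ge w_{R,x_0}^p>0$, and \eqref{wdecay} gives the lower bound in \eqref{twosided}.

Finally, $f\ge0$ and $\rho_V=u_V^p>0$, so raising \eqref{charge} to the power $p$ gives the equality in \eqref{limit}. In case $(i)$ the limit is positive by \eqref{twosided}.
\end{proof}

\begin{remark}
In cases $(ii)$--$(v)$ we have $r^{d-\alpha}\omega(r)^{q-1}\to0$, so the limit in \eqref{charge} is zero. Under the assumptions of Theorem \ref{main}, therefore, $\|\rho_V\|_{L^1(\R^d)}=\|\lap V\|_{L^1(\R^d)}$ if and only if $q\ge\frac{2d-\alpha}{d}$. This is \cite[Corollary 6.1]{Greco}, with the endpoint now included for all $d\ge2$ and $\alpha\in(0,2)$.
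\end{remark}

\end{document}
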